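\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kk}{\mathcal{K}}
\DeclareMathOperator{\Div}{div}

\title{Superheating, blow-up and melting waves for a two-phase Stefan problem with an external source of radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional two-phase Stefan problem with radiative transfer of Demattè and Velázquez when the solid is heated by an external source of radiation, a case which they left open. For a black-body source of temperature $T_R$ we prove that the solid becomes superheated exactly when $T_R$ exceeds the melting temperature $T_M$. All solutions are global, for all conductivities, exactly when $T_R\le T_M+L$, where $L$ is the rescaled latent heat. Melting traveling waves exist for every $T_R>T_M$. For a general source and small conductivity, the sharp threshold is expressed by the surface temperature of the solution to the Milne problem. Below the threshold, large solutions converge to a melting wave. Above it, if the radiation initially heats the solid, the speed of the interface blows up in finite time.
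\end{abstract}

\section{Introduction}

The subject of this paper is the melting of a solid by radiation which reaches it through its own melt. We use the model introduced by Demattè and Velázquez in \cite{DV1}. A transparent liquid occupies $\{x_1<s(t)\}\subset\R^3$. A solid, which absorbs and emits radiation with a constant coefficient $\alpha$, occupies $\{x_1>s(t)\}$. Both phases conduct heat. If radiation of intensity $g_\nu(n)\geq0$ arrives from $x_1=-\infty$, the temperature $T$ and the intensity $I_\nu$ solve
\begin{equation}\label{phys}
\begin{cases}
C_L\partial_tT=K_L\partial_{x_1}^2T& x_1<s(t),\\
C_S\partial_tT=K_S\partial_{x_1}^2T-\Div\int_0^\infty\!\int_{\Ss^2}nI_\nu\,dn\,d\nu& x_1>s(t),\\
n\cdot\nabla_xI_\nu=\alpha(B_\nu(T)-I_\nu)& x_1>s(t),\\
T=T_M,\qquad I_\nu=g_\nu(n)\ \text{ if }n_1>0& x_1=s(t),\\
L\dot s=K_S\partial_{x_1}T(t,s^+)-K_L\partial_{x_1}T(t,s^-).
\end{cases}
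\end{equation}
Here $B_\nu$ is the Planck distribution, $T_M>0$ is the melting temperature and $L>0$ is the latent heat.

The papers \cite{DV1,DV2} treat the case $g_\nu=0$, and both propose the case of a non-trivial source as an open problem. In \cite{DV1} it is conjectured that the solid then becomes superheated, i.e.\ that its temperature rises above $T_M$. In \cite{DV2} the authors ask for a well-posedness theory and for traveling waves. The source changes the nature of the problem. Without it, the solid draws heat from the interface. With it, the solid can feed the interface, and a faster interface receives more heat.

In Subsection \ref{sub.scal} we reduce \eqref{phys}, in the frame of the interface, to
\begin{equation}\label{P}
\begin{cases}
\partial_tT-\dot s\,\partial_yT=\kappa\eps^2\partial_y^2T& y<0,\\
\partial_tT-\dot s\,\partial_yT=\eps^2\partial_y^2T+Q[T]& y>0,\\
T(t,0)=T_M,\quad T(0,y)=T_0(y),\quad s(0)=0,\\
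L\dot s=\eps^2\left(\partial_yT(t,0^+)-K\partial_yT(t,0^-)\right).
\end{cases}
\end{equation}
The number $\eps^2$ measures the strength of conduction relative to radiation. The radiative heating is
\begin{equation}\label{Q}
Q[T]=\Kk T^4+S-T^4,\qquad \Kk B(y)=\int_0^\infty k(y-\eta)B(\eta)\,d\eta,
\end{equation}
where
\[
k(y)=\frac12\int_0^1e^{-|y|/\mu}\frac{d\mu}{\mu}=\frac{E_1(|y|)}2,\qquad S(y)=\frac12\int_0^1g(\mu)e^{-y/\mu}d\mu .
\]
The source is described by $0\le g\in L^\infty(0,1)$. A black body of temperature $T_R$ corresponds to $g\equiv T_R^4$.

\subsection{Summary of previous results}

For $g=0$, local well-posedness of \eqref{P} is proved in \cite{DV1}, together with global well-posedness under an upper bound on the temperature of the liquid. In \cite{DV2} traveling waves are constructed for $g=0$, and it is shown that in none of them does the solid melt. The long time behavior is discussed there by formal asymptotics. The stationary problem with conduction and radiation in a fixed half-space is studied in \cite{GHM}. We know of no rigorous result on \eqref{P} with $g\ne0$.

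Superheating in the Stefan problem with volumetric heat sources was studied by Lacey and Shillor \cite{LS}. In the enthalpy formulation a mushy region appears instead, see \cite{BMP}. As in \cite{DV1}, we work with classical solutions.

The melting of a superheated solid is mathematically the same problem as the freezing of a supercooled liquid. For the one-phase problem without sources, blow-up goes back to Sherman \cite{Sh}. It has been analyzed in \cite{FPHO,HV,CK,DNS}, and a superheating equal to $L$ is well known to be critical. The papers just cited prescribe the superheating in the initial datum. In \eqref{P} it is created by the radiation, it is limited by a non-local re-emission, and it moves with the interface. A related competition between traveling waves and blow-up was found numerically and by formal asymptotics for the Fisher--Stefan model in \cite{MES}.

We borrow three general ideas. Deriving a priori bounds from a Liouville theorem goes back to Gidas and Spruck \cite{GS}. Exponential moments were used to prove blow-up for a related model in \cite{CCP}. Our stability proof is a weighted form of the classical $L^1$-contraction argument based on Kato's inequality.

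\subsection{Main results and plan of the paper}

We call $T_0\ge0$ \emph{admissible} if its restrictions to the closed half-lines $\R_\pm$ belong to $C^{2,\beta}(\R_\pm)$ for some $\beta>0$, $T_0(0)=T_M$, and $T_0\geq T_M$ on $\R_-$. Each such datum has a unique classical solution on a maximal interval $[0,t^*)$. We will see that $T$ stays bounded, and that
\begin{equation}\label{crit}
t^*<\infty\quad\Longrightarrow\quad \limsup_{t\to t^*}|\dot s(t)|=\infty\quad\text{and}\quad\limsup_{(t,y)\to(t^*,0^+)}T(t,y)\geq T_M+L .
\end{equation}
We write $T_g=\|g\|_\infty^{1/4}$. Our first result holds for every conductivity.

\begin{theorem}[Global well-posedness, superheating and blow-up]\label{thm1}
Let $\eps>0$ and let $T_0$ be admissible with $T_0\le T_M$ on $\R_+$.
\begin{itemize}
\item[(i)] If $T_g\le T_M+L$, then $t^*=\infty$. If $T_g\le T_M$, the solid is never superheated.
\item[(ii)] If $2\int_0^1\mu g(\mu)d\mu>T_M^4$, then $T(t,y)>T_M$ for some $t<t^*$ and $y>0$.
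\item[(iii)] If $g\neq0$ is replaced by $Ag$, then $t^*\le C/A$ for all sufficiently large $A$.
\end{itemize}
\end{theorem}

Let $f\ge0$ be the unique bounded solution of the Milne problem $Q[f]=0$ on $\R_+$ (see Lemma \ref{milne}). The decisive quantity is the equilibrium temperature of the surface,
\[
T_e=f(0),\qquad\text{and we set}\qquad \theta=T_e-T_M .
\]
For a black body $f\equiv T_e=T_R$. In general $T_e^4=\frac12\int_0^1H(\mu)g(\mu)d\mu$, where $H$ is Chandrasekhar's function of the conservative isotropic case \cite{Bu,Ch}. This formula is not used in the proofs.

Throughout the paper $T_\infty\in(0,T_M]$ denotes the temperature of the solid at infinity. A \emph{melting wave} is a pair $(U,c)$, with $c>0$ and $U\geq0$ bounded, such that
\begin{equation}\label{TW}
\eps^2U''+cU'+Q[U]=0\ \text{ on }\R_+,\qquad U(0)=T_M,\qquad U-T_\infty\in L^1(\R_+),
\end{equation}
and $\eps^2U'(0)=Lc$. Extended by $T_M$ to the liquid, it solves \eqref{P} with $s(t)=ct$. We say that a solution \emph{converges to} $(U,c)$ if, for some $s_\infty\in\R$,
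\[
\sup_{y\geq0}|T(t,y)-U(y)|\to0,\qquad \dot s(t)\to c,\qquad s(t)-ct\to s_\infty\qquad\text{as }t\to\infty.
\]

\begin{theorem}[Melting waves]\label{thm2}
Let $T_e>T_M$. A melting wave exists for all small $\eps$, and for all $\eps>0$ if $g$ is constant. If $T_e<T_M+L$, the waves $(U^\eps,c^\eps)$ can be chosen so that $c^\eps/\eps\to\gamma_*$ as $\eps\to0$, where
\begin{equation}\label{gamma}
\frac{2\theta\,T_M^{3/2}}{\sqrt{L(L-\theta)}}\le\gamma_*\le\frac{2\theta\,T_e^{3/2}}{\sqrt{L(L-\theta)}} .
\end{equation}
If $T_e>T_M+L$, the speeds of all melting waves are bounded below by a positive constant as $\eps\to0$.
\end{theorem}

The next theorem is our main result. It allows any angular distribution of the source, and the data need not be close to a wave.

\begin{theorem}[Sharp threshold]\label{thm3}
Fix $g$ with $T_e>T_M$ and an admissible $T_0$. The following statements hold for all sufficiently small $\eps$.
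\begin{itemize}
\item[(i)] Let $T_e<T_M+L$ and $T_0\le f$ on $\R_+$. Then $t^*=\infty$. If moreover $T_0-T_\infty\in L^1(\R_+)$, the solution converges to $(U^\eps,c^\eps)$.
\item[(ii)] Let $T_e>T_M+L$, and assume that $Q[T_0]\geq0$ or that $S(0)>(T_M+L)^4$. Then $t^*\le C$, with $C$ independent of $\eps$.
\end{itemize}
\end{theorem}

The condition $Q[T_0]\ge0$ says that the radiation initially heats the solid. It implies $T_0\le f$, so that for such data the value of $T_e$ alone decides between the two alternatives. In (i) the interior of the solid may become hotter than $T_M+L$. For a black body we obtain more.

\begin{theorem}[Black-body sources]\label{thm4}
Let $g\equiv T_R^4$.
\begin{itemize}
\item[(i)] Consider admissible data with $T_0\le T_M$ on $\R_+$. The solid becomes superheated if and only if $T_R>T_M$. All solutions are global for all $\eps>0$ if and only if $T_R\le T_M+L$.
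\item[(ii)] Let $T_M<T_R<T_M+L$, $\eps>0$, and let $T_0$ be admissible with $T_0\le T_R$ on $\R_+$. Then $t^*=\infty$ and
\[
0<\liminf_{t\to\infty}\frac{s(t)}t\le\limsup_{t\to\infty}\dot s(t)\le\frac{2\eps\theta\,T_R^{3/2}}{\sqrt{L(L-\theta)}} .
\]
\item[(iii)] Let $T_M<T_R<T_M+L$ and fix $T_\infty$. Assume that either $\eps$ is small enough or $L$ is large enough, the other parameters being fixed. Then the melting wave is unique, and every solution as in (ii) with $T_0-T_\infty\in L^1(\R_+)$ converges to it. The conditions on $\eps$ and $L$ do not depend on $T_0$.
\end{itemize}
\end{theorem}

We do not prove convergence to a wave for all values of $\eps$ and $L$. We do not know whether the additional assumption in Theorem \ref{thm3}(ii) can be removed, and we do not study continuation after blow-up.

Section \ref{sec.loc} contains the local theory. In Section \ref{sec.glob} we bound the speed of the interface and prove \eqref{crit}, Theorem \ref{thm1}(i),(ii) and Theorem \ref{thm4}(ii). Section \ref{sec.small} treats the limit $\eps\to0$ and gives the global existence in Theorem \ref{thm3}(i). All statements on blow-up are proved in Section \ref{sec.blow}. The waves are constructed in Section \ref{sec.tw}, and convergence to them is proved in Section \ref{sec.conv}.

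\subsection{Some scaling}\label{sub.scal}

As in \cite{DV1}, let $\int_0^\infty B_\nu(T)d\nu=\sigma T^4$. Let $\sigma g(\mu)$ be the average of $\int_0^\infty g_\nu(n)d\nu$ over the circle $\{n_1=\mu\}$, and put $y=\alpha(x_1-s(t))$. Integrating along characteristics, we find that the corresponding average of $\sigma^{-1}\int_0^\infty I_\nu d\nu$ equals
\[
g(\mu)e^{-y/\mu}+\int_0^ye^{-(y-\eta)/\mu}\,T^4\frac{d\eta}\mu\quad(\mu>0),\qquad\int_y^\infty e^{-(\eta-y)/|\mu|}\,T^4\frac{d\eta}{|\mu|}\quad(\mu<0).
\]
Its mean over $\mu\in(-1,1)$ is $\Kk T^4+S$. Hence the divergence in \eqref{phys} equals $-4\pi\sigma\alpha Q[T]$. We measure lengths in units of $1/\alpha$ and times in units of $C_S/(4\pi\sigma\alpha)$, and we rename $L/C_S$ as $L$. This gives \eqref{P} with
\[
\eps^2=\frac{\alpha K_S}{4\pi\sigma},\qquad K=\frac{K_L}{K_S},\qquad\kappa=\frac{K_LC_S}{K_SC_L}.
\]
Our $\eps$ is the parameter $\tilde\alpha$ of \cite{DV1}.

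\subsection{Some notation}

H\"older norms include the suprema of the function and of its derivatives. We write $z^\pm=\max\{\pm z,0\}$ and
\[
M=\max\Big\{T_g,\sup_{\R_+}T_0\Big\},\quad J=\Kk T^4+S,\quad a=\eps^2\partial_yT(t,0^+),\quad q=-K\eps^2\partial_yT(t,0^-).
\]
Thus $L\dot s=a+q$. In the frame of the material we use $u(t,x)=T(t,x-s(t))-T_M$.

The operator $\Kk$ is symmetric and positivity preserving, $\int_\R k=1$, and $k\in L^2(\R)$. Let
\[
\rho(y)=\int_y^\infty k=\frac12\int_0^1e^{-y/\mu}d\mu .
\]
Then $\Kk1=1-\rho$, $\int_0^\infty\rho=\frac14$, $0\le S\le T_g^4\rho$ and $0\le-S'\le T_g^4k$. Since $k$ is monotone on each half-line, $0\le T\le M$ implies
\begin{equation}\label{J}
0\le J\le M^4,\qquad|J(y)-J(y')|\le CM^4|y-y'|^{1/2}.
\end{equation}
For $0<\lambda\le\frac12$ we have
\begin{equation}\label{exp}
k*e^{-\lambda\,\cdot}=\frac{\operatorname{artanh}\lambda}{\lambda}e^{-\lambda\,\cdot}\le(1+\lambda^2)e^{-\lambda\,\cdot}.
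\end{equation}
Therefore $\Kk e^{-\lambda\,\cdot}\le(1+\lambda^2)e^{-\lambda\,\cdot}-\rho$. By symmetry, every bounded $Z\geq0$ satisfies
\begin{equation}\label{Z}
\int_0^\infty(Z-\Kk Z)e^{-\lambda y}dy\geq\int_0^\infty\rho Z\,dy-\lambda\|Z\|_\infty .
\end{equation}
Finally, for $y>0$ one has $\frac{e^{-y}}{y+2}\le2\rho\le\frac{e^{-y}}{y+1}$ and $2k\le e^{-y}\log(1+\frac1y)$, see \cite[5.1.19--20]{AS}. It follows that for $y,z>0$
\begin{equation}\label{ker}
\rho(y)\le k(y)\le C(1+y^{-1/8})\rho(y),\qquad\rho(|y-z|)\le2e^{2z}\rho(y).
\end{equation}

\section{Local well-posedness}\label{sec.loc}

\subsection{Fixed-point method and regularity}

\begin{prop}\label{local}
For admissible $T_0$, problem \eqref{P} has a unique maximal solution such that $s\in C^1([0,t^*))$ and $T,\partial_yT$ are bounded and continuous on $[0,t_1]\times\R_\pm$ for all $t_1<t^*$. For some $\beta>0$ it belongs to $C^{1+\beta/2,2+\beta}([t_0,t_1]\times\R_\pm)$ whenever $0<t_0<t_1<t^*$. If $t^*<\infty$, then $\|T(t)\|_{W^{1,\infty}}$ is unbounded.
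\end{prop}

\begin{proof}
For $S=0$ this is \cite[Theorems 2.1 and 2.2]{DV1}, and the same argument applies. One writes Duhamel's formula for $T-T_M$ with the Dirichlet heat semigroups $P_t$ of the two half-lines. The terms $\dot s\,\partial_yT$ and $Q[T]$ are treated as sources, with $\dot s$ given by the Stefan condition. They are locally Lipschitz from $C_b^1(\R_-)\times C^1_b(\R_+)$ to $L^\infty$. Moreover $\|\partial_yP_th\|_\infty\le Ct^{-1/2}\|h\|_\infty$, and $\|\partial_yP_th\|_\infty\le\|h'\|_\infty$ if $h(0)=0$. The Duhamel map is therefore a contraction for a time which depends on $T_0$ only through $\|T_0\|_{W^{1,\infty}}$. No sign condition is used.

Since the sources are bounded, $T$, $\partial_yT$ and $\dot s$ are H\"older continuous for $t>0$. By \eqref{J} so is $Q[T]$, and the Schauder estimates give the stated regularity.
\end{proof}

Duhamel's formula also yields
\begin{equation}\label{grad}
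\|\partial_yT(t)\|_\infty\le\|T_0'\|_\infty+\frac C\eps\int_0^t\frac{|\dot s|\,\|\partial_yT\|_\infty+\|Q[T]\|_\infty}{\sqrt{t-\tau}}\,d\tau .
\end{equation}

We will use the following consequence of the local $W^{1,2}_p$ estimates \cite[Chapter IV, \S\S9--10]{LSU}.

\begin{itemize}
\item[(R)] Let $\partial_tz=\partial_Y^2z+\sigma(t)\partial_Yz+h$ in $(t_0-2,t_0]\times\{Y>0:|Y-Y_0|<2\}$, with $|\sigma|\le\Lambda$ and $z=0$ at $Y=0$. Then the $C^{1/4,1/2}$ norms of $z$ and $\partial_Yz$ in the cylinder of half this size are at most $C(\Lambda)(\sup|z|+\sup|h|)$.
\end{itemize}

We will also use the following identity for a function $z$ defined on $\{x\geq s(t)\}$:
\begin{equation}\label{I}
\frac d{dt}\int_s^\infty ze^{-px}dx=-e^{-ps}\left[\eps^2\partial_xz+(\dot s+\eps^2p)z\right]_{x=s}+\int_s^\infty\left(\eps^2p^2z+\partial_tz-\eps^2\partial_x^2z\right)e^{-px}dx .
\end{equation}
When $z$ is a convex, piecewise linear function of a solution, we combine \eqref{I} with Kato's inequality. The resulting inequalities are understood after integration in time.

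\subsection{Maximum principle}

\begin{lemma}\label{comp}
Let $V,W\geq0$ be bounded.
\begin{itemize}
\item[(a)] Let $V$ be a subsolution and $W$ a supersolution of $\partial_tT=\eps^2\partial_y^2T+\sigma(t)\partial_yT+Q[T]$ in $y>0$, with $\sigma$ continuous. If $V\le W$ initially and at $y=0$, then $V\le W$. For $\eps=\sigma=0$ the same holds without the condition at $y=0$.
\item[(b)] Let $V$ be a subsolution and $W$ a supersolution of $\eps^2U''+cU'+Q[U]=0$. If $V(0)\le W(0)$ and $(V-W)^+\in L^1(\R_+)$, then $V\le W$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z=V-W$ and write $V^4-W^4=bz$, with $b\geq0$ bounded.

(a) With $m(t)=\sup_yz^+$ we have $\partial_tz-\eps^2\partial_y^2z-\sigma\partial_yz+bz\le\|b\|_\infty m(t)$. The usual maximum principle gives $m(t)\le\|b\|_\infty\int_0^tm$, so $m=0$.

(b) Extend $z^+$ by zero. By Kato's inequality, $\eps^2(z^+)''+c(z^+)'\geq bz^+-\mathbf 1_{y>0}\Kk(bz^+)$ in the sense of distributions on $\R$. Testing with cut-off functions which tend to $1$ gives $0\geq\int\rho bz^+$. Since $b>0$ where $z>0$, we conclude that $z^+=0$.
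\end{proof}

Since $J\geq0$, the linear maximum principle gives $T\geq0$. The constant $M$ is a supersolution. Hence
\begin{equation}\label{bounds}
0\le T\le M\ \text{ for }y>0,\qquad T_M\le T\le\sup T_0\ \text{ for }y<0,\qquad q\geq0 .
\end{equation}
By \eqref{grad} and Gronwall's lemma for weakly singular kernels, $t^*<\infty$ is possible only if $\dot s$ is unbounded.

\section{Global well-posedness and superheating}\label{sec.glob}

\subsection{A bound for the speed of the interface}

The following estimate is uniform in time and in $\eps$. It restricts the superheating only in a layer of width $O(\eps)$.

\begin{prop}\label{speed}
Let $0<\theta'<L$ and $M_1,r>0$. There is $\Lambda$, independent of $\eps$ and $t_1$, with the following property. If a solution on $[0,t_1]$ satisfies $T\le M_1$, $T_g\le M_1$, $\eps|T_0'|\le M_1$ and
\[
T\le T_M+\theta'\quad\text{on }[0,t_1]\times[0,r\eps],
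\]
then $|\dot s|\le\Lambda\eps$ on $[0,t_1]$.
\end{prop}

It rests on a Liouville theorem, which we prove afterwards.

\begin{lemma}\label{liou}
Let $(v,\sigma)$ be a bounded classical solution, for $\tau\le0$, of
\[
\partial_\tau v-\sigma\partial_Yv=\begin{cases}\kappa\partial_Y^2v&Y<0,\\ \partial_Y^2v&Y>0,\end{cases}\qquad v(\tau,0)=0,\qquad L\sigma=\partial_Yv(\tau,0^+)-K\partial_Yv(\tau,0^-).
\]
Assume that $v\geq0$ for $Y<0$ and $v\le\theta'$ for $Y>0$, where $0<\theta'<L$. Then $v=0$ and $\sigma=0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{speed}]
Otherwise there are solutions with parameters $\eps_n$, and times $t_n$, such that
\[
|\dot s_n(t_n)|=\max_{[0,t_n]}|\dot s_n|=\eps_n\lambda_n,\qquad\lambda_n\to\infty .
\]
For $-\lambda_n^2t_n\le\tau\le0$ put
\[
v_n(\tau,Y)=T_n\Big(t_n+\frac\tau{\lambda_n^2},\frac{\eps_nY}{\lambda_n}\Big)-T_M,\qquad\sigma_n(\tau)=\frac{\dot s_n(t_n+\tau/\lambda_n^2)}{\eps_n\lambda_n}.
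\]
These functions solve the system of Lemma \ref{liou} with an additional source bounded by $M_1^4/\lambda_n^2$. They satisfy $|\sigma_n|\le1=|\sigma_n(0)|$, and $v_n\le\theta'$ for $0\le Y\le r\lambda_n$. At the initial time $|\partial_Yv_n|\le M_1/\lambda_n$.

If $\lambda_n^2t_n$ is bounded along a subsequence, the analogue of \eqref{grad} gives $\|\partial_Yv_n\|_\infty\to0$, which contradicts $|\sigma_n(0)|=1$. If $\lambda_n^2t_n\to\infty$, then by (R) a subsequence of $(v_n,\partial_Yv_n,\sigma_n)$ converges locally uniformly, up to $Y=0$ from both sides. The limit satisfies the assumptions of Lemma \ref{liou} and $|\sigma(0)|=1$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{liou}]
We first show that $v$ vanishes in one of the phases. Let $X(\tau)=\int_0^\tau\sigma$ and $x=Y+X(\tau)$. In the variables $(\tau,x)$ the function $v$ solves a heat equation in each phase. Suppose that $X(\tau_j)\geq0$ for a sequence $\tau_j\to-\infty$, and let $m=\sup_{Y>0}|v|$. By the maximum principle, at each point $(\tau,x)$ of the solid,
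\[
|v|\le m\int_0^\infty\frac{e^{-(x-\xi)^2/4(\tau-\tau_j)}}{\sqrt{4\pi(\tau-\tau_j)}}\,d\xi\longrightarrow\frac m2 .
\]
Hence $m=0$. If there is no such sequence, the same argument shows that $v=0$ in the liquid.

Next, let $z\le m$ be a bounded solution of $\partial_\tau z=\partial_Y^2z+\sigma\partial_Yz$ for $\tau\le0$, $Y>0$, with $z(\tau,0)=0$. We claim that for $c>0$
\begin{equation}\label{bar}
\sigma\le c\quad\Longrightarrow\quad z\le m(1-e^{-cY}).
\end{equation}
Let $P$ be the bounded solution of $\partial_\tau P=\partial_Y^2P+c\partial_YP$ with $P(0,\cdot)=1$ and $P(\cdot,0)=0$. It is the survival probability of a Brownian motion with drift $c$. It increases in $Y$ and tends to $1-e^{-cY}$ as $\tau\to\infty$. Thus $mP(\tau-\tau_0,Y)$ is a supersolution for $\tau>\tau_0$, and \eqref{bar} follows as $\tau_0\to-\infty$. Applying \eqref{bar} to $\pm z$ and letting $c\to0$, we also see that $\sigma\le0$ implies $z=0$.

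Suppose that $v=0$ in the liquid, and let $c=\sup\sigma$. If $c>0$, then \eqref{bar} gives $L\sigma=\partial_Yv(\tau,0^+)\le\theta'c$, so that $Lc\le\theta'c$. This is false. Hence $\sigma\le0$, and $v=0$ in the solid.

Suppose instead that $v=0$ in the solid. Then $L\sigma=-K\partial_Yv(\tau,0^-)\geq0$. After the reflection $Y\mapsto-Y$ the drift in the liquid is non-positive, so $v=0$ there too.
\end{proof}

Applying Proposition \ref{speed} with an initial time close to $t^*$ and a small $r$, we obtain \eqref{crit}.

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
We have $J\le(T_M+L)^4$. In the solid $T$ is therefore bounded by the solution of $\bar T'=(T_M+L)^4-\bar T^4$, $\bar T(0)=T_M$. Since $\bar T(t)<T_M+L$ for all finite $t$, \eqref{crit} gives $t^*=\infty$. If $T_g\le T_M$, then $M=T_M$ in \eqref{bounds}.
\end{proof}

\subsection{Superheating}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
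Suppose that $T\le T_M$ in the solid for all $t<t^*$. Then $a\le0$, and $t^*=\infty$ by \eqref{crit}. By assumption $2\beta:=\int_0^\infty(S-T_M^4\rho)>0$. With $Z=T_M^4-T^4\geq0$ we have $Q[T]=S-T_M^4\rho+Z-\Kk Z$. By \eqref{I} and \eqref{Z}, for all small $\lambda>0$,
\[
\frac d{dt}\int_s^\infty(-u)e^{-\lambda x}dx\le e^{-\lambda s}\left(\eps^2\lambda T_M-\int_0^\infty Q[T]e^{-\lambda y}dy\right)\le-\beta e^{-\lambda s}.
\]
Hence $\int_0^\infty e^{-\lambda s(t)}dt\le T_M/(\beta\lambda)$.

On the other hand, the quantity
\[
N(t)=\frac K\kappa\int_{-\infty}^sue^{\lambda x}dx+\frac L\lambda e^{\lambda s}
\]
satisfies $N'\le ae^{\lambda s}+\kappa\eps^2\lambda^2N\le\kappa\eps^2\lambda^2N$. Thus $e^{\lambda s(t)}\le Ce^{\kappa\eps^2\lambda^2t}$, with $C$ independent of $\lambda$, and $\int_0^\infty e^{-\lambda s}dt\geq(C\kappa\eps^2\lambda^2)^{-1}$. The two bounds are incompatible as $\lambda\to0$.
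\end{proof}

\subsection{Melting at a linear rate}

\begin{lemma}\label{liquid}
If a global solution has bounded $\dot s$ and $\liminf_{t\to\infty}s(t)/t>0$, then $q(t)$ decays exponentially.
\end{lemma}

\begin{proof}
The maximum principle gives $0\le u\le Ce^{-\nu x+\kappa\eps^2\nu^2t}$ in the liquid for every $\nu>0$. For small $\nu$ this is exponentially small in $t$ at bounded distance from the interface. Now apply (R).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(ii)]
In the solid $T\le T_R$. By Proposition \ref{speed} and (R), the solution is global and $\dot s$, $\partial_yT$ are bounded. Put $Z=T_R^4-T^4\geq0$, so that $Q[T]=Z-\Kk Z$. Since $T(t,0)=T_M<T_R$, the gradient bound gives $\int\rho Z\geq2\beta>0$ for all $t$.

Let $E=\int_s^\infty(L-u)e^{-\lambda x}dx$. Then $L-\theta\le\lambda e^{\lambda s}E\le L+T_M$. For a fixed small $\lambda$, \eqref{I} and \eqref{Z} give
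\[
E'=-e^{-\lambda s}\left(q+\eps^2\lambda L+\int_0^\infty Q[T]e^{-\lambda y}dy\right)+\eps^2\lambda^2E\le-\beta e^{-\lambda s}\le-\frac{\beta\lambda}{L+T_M}E .
\]
So $e^{-\lambda s}$ decays exponentially, and $\liminf s(t)/t>0$.

Let $\bar c=\limsup\dot s>0$ and $c>\bar c$, so that $\dot s\le c$ after some time $t_0$. Let $\nu>0$ solve $\eps^2\nu^2-c\nu=4T_R^3$. Since $Q[T]\le4T_R^3(T_R-T)$, the maximum principle gives
\[
T\le T_R-\theta e^{-\nu y}+\theta e^{-4T_R^3(t-t_0)}\qquad\text{for }t\geq t_0,\ y\geq0.
\]
With the H\"older bound (R) for $\partial_yT$, this implies $\limsup a\le\eps^2\theta\nu$. By Lemma \ref{liquid}, $L\bar c\le\eps^2\theta\nu$. Letting $c\to\bar c$ and using the equation for $\nu$, we get $\frac L\theta\left(\frac L\theta-1\right)\bar c^2\le4\eps^2T_R^3$.
\end{proof}

\section{The limit of small conductivity}\label{sec.small}

\subsection{The purely radiative problem}

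For $\eps=0$ and a resting interface, \eqref{P} becomes
\begin{equation}\label{rad}
\partial_t\Theta=Q[\Theta],\qquad y\geq0 .
\end{equation}
This is an ordinary differential equation in the space of bounded uniformly continuous functions. By Lemma \ref{comp}, data with values in $[0,M]$ have global solutions with values in $[0,M]$. We only consider such solutions, and we write $j_\Theta(t)=(\Kk\Theta^4+S)(t,0)$.

\begin{lemma}\label{milne}
The equation $Q[f]=0$ has a unique bounded solution $f\ge0$, and $f\le T_g$. Every solution of \eqref{rad} tends pointwise to $f$, and $j_\Theta(t)\to T_e^4$. If $Q[\Theta(0)]\geq0$, then $\Theta$ is non-decreasing in $t$.
\end{lemma}

\begin{proof}
A direct computation gives
\begin{equation}\label{lin}
\Kk(1+\cdot)(y)=1+y-\frac12\int_0^1(1-\mu)e^{-y/\mu}d\mu<1+y .
\end{equation}
A bounded solution of $B=\Kk B$ is continuous. If it were positive somewhere, $B/(1+y)$ would attain a positive maximum, contradicting \eqref{lin}. The same applies to $-B$, which proves uniqueness.

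If $Q[\Theta(0)]\geq0$, Lemma \ref{comp} gives $\Theta(h)\geq\Theta(0)$ and then $\Theta(t+h)\geq\Theta(t)$. The reversed statement holds too. So the solutions with data $0$ and $M$ are monotone in $t$. By dominated convergence their limits solve $Q[f]=0$, and hence coincide. The first of these solutions stays below $T_g$, and every other solution lies between the two.
\end{proof}

The next lemma assumes only that the displacement of the interface is small. It requires no bound on the speed.

\begin{lemma}\label{outer}
Let $\Theta$ solve \eqref{rad} and let $\tau,\delta>0$. There is $r_0>0$ with the following property. Let $\eps\le r_0$ and $\tau'\le\tau$. Assume that $T(t_0,\cdot)\le\Theta(0,\cdot)$ on $\R_+$ and that $|s(t_0+t)-s(t_0)|\le r_0$ for $0\le t\le\tau'$. Then
\[
J(t_0+t,0)\le j_\Theta(t)+\delta\qquad\text{for }0\le t\le\tau'.
\]
If instead $T(t_0,\cdot)\geq\Theta(0,\cdot)$, then $J(t_0+t,0)\geq j_\Theta(t)-\delta$.
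\end{lemma}

\begin{proof}
We may assume $t_0=s(t_0)=0$. We denote by $o(1)$ quantities which tend to $0$ as $r_0\to0$, uniformly in $t\le\tau$, $x$ and $\eps\le r_0$. Let $\tilde\Theta(t,x)=\int\Theta(t,x+\sqrt\eps\,\xi)\zeta(\xi)d\xi$, where $\zeta\in C_c^\infty(0,1)$ is a probability density. By uniform continuity, $\tilde\Theta=\Theta+o(1)$ and
\[
\partial_t\tilde\Theta-\eps^2\partial_x^2\tilde\Theta=Q[\tilde\Theta]+o(1).
\]
The strip $|x|\le r_0$ contributes $o(1)$ to the non-local terms, and $S(x-s)=S(x)+o(1)$. Hence, for $x>r_0$, the function $z=T_M+u-\tilde\Theta$ satisfies
\[
\partial_tz-\eps^2\partial_x^2z+bz\le4M^3\int_{r_0}^\infty k(x-\eta)z^+(t,\eta)d\eta+o(1),\qquad b\geq0 .
\]
The function $w=Me^{t-(x-r_0)/\eps}$ solves $\partial_tw=\eps^2\partial_x^2w$ and dominates $z$ at $x=r_0$. Its norm in $L^2(r_0,\infty)$ is $o(1)$. Let $m(t)=\sup_{x\geq r_0}(z-w)^+$. Since $k\in L^2$, the maximum principle gives $m(t)\le o(1)+4M^3\int_0^tm$. So $z\le w+o(1)$. Inserting this in the definition of $J$ proves the first claim. The second follows in the same way with $-z$ in place of $z$.
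\end{proof}

Now fix $\Lambda,\delta>0$ and suppose that $|\dot s|\le\Lambda\eps$ on $[0,t_1]$. We apply Lemma \ref{outer} on $[t-\tau,t]$ with $\Theta(0)=0$ and with $\Theta(0)=M$. By Lemma \ref{milne} there is $\tau=\tau(\delta)$ such that, for small $\eps$,
\begin{equation}\label{late}
|J(t,0)-T_e^4|\le\delta\qquad\text{for }\tau\le t\le t_1 .
\end{equation}
If $T_0\le f$, we can also use $\Theta\equiv f$ on $[0,\tau]$, and then
\begin{equation}\label{early}
J(t,0)\le T_e^4+\delta\qquad\text{for }0\le t\le t_1 .
\end{equation}
In both cases the required smallness of $\eps$ does not depend on $t_1$.

\subsection{Global existence below the threshold}

\begin{prop}\label{sub}
Let $T_M<T_e<T_M+L$ and let $T_0$ be admissible with $T_0\le f$ on $\R_+$. There are $\Lambda,\gamma_0,\tau_1>0$ such that, for all small $\eps$, the solution is global, $|\dot s|\le\Lambda\eps$, and $\dot s(t)\geq\gamma_0\eps$ for $t\geq\tau_1$.
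\end{prop}

\begin{proof}
Choose $\delta>0$ with $\theta'=\theta+2\delta<L$, and let $\Lambda$ be given by Proposition \ref{speed} for the layer $[0,\eps]$. Suppose that $T\le T_M+\theta'$ on $[0,t_1]\times[0,\eps]$. By \eqref{early} and \eqref{J} there is $r>0$, independent of $\eps$ and $t_1$, such that for small $\eps$
\[
J\le(T_e+\delta)^4\ \text{ on }[0,t_1]\times[0,r],\qquad T_0\le T_e+\delta\ \text{ on }[0,r].
\]
Choose $\ell$ with $\ell^{-2}+\Lambda\ell^{-1}\le4T_M^3$ and let $W=T_e+\delta+Me^{(y-r)/(\ell\eps)}$. Then
\[
\eps^2W''+\dot sW'\le4T_M^3(W-T_e-\delta)\le W^4-J .
\]
Also $W\geq T$ on the parabolic boundary of $[0,t_1]\times[0,r]$. Hence $T\le W$. For small $\eps$ this gives $T\le T_M+\theta'-\delta/2$ on $[0,t_1]\times[0,\eps]$. By continuity the assumed bound holds for every $t_1<t^*$. Thus $|\dot s|\le\Lambda\eps$ and $t^*=\infty$.

Suppose that the last claim fails. Since $q\geq0$, there are $\eps_n\to0$ and $t_n\to\infty$ such that $\limsup\eps_n\partial_yT_n(t_n,0^+)\le0$. By (R), \eqref{late} and \eqref{J}, a subsequence of $T_n(t_n+t,\eps_nY)$ converges to a bounded solution $V\geq0$ of
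\[
\partial_tV=\partial_Y^2V+\sigma(t)\partial_YV+T_e^4-V^4\quad\text{in }\R\times(0,\infty),\qquad V(t,0)=T_M,
\]
with $|\sigma|\le\Lambda$ and $\partial_YV(0,0)\le0$. For every $t_0$, the function $(T_e^4-T_M^4)(t-t_0)$ is a lower barrier from time $t_0$ until it reaches $T_M$. Hence $V\geq T_M$ everywhere. As $T_M$ is a strict subsolution, Hopf's lemma gives $\partial_YV(0,0)>0$, a contradiction.
\end{proof}

\section{Blow-up}\label{sec.blow}

A superheating larger than $L$ does not by itself cause blow-up in \eqref{P}. The interface could accelerate in time to melt the solid as it reaches $T_M+L$, and by Theorem \ref{thm2} fast melting waves do exist above the threshold. We will show that this transition cannot happen smoothly. While the interface is still slow, it cools a layer of the solid, and the energy missing from this layer holds it back until the critical temperature has been passed.

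Let $F(t,u)$ be continuous, non-increasing in $u$, and Lipschitz in $u$ on bounded sets. Let $\vartheta$ solve $\vartheta'=F(t,\vartheta)$, $\vartheta(0)=0$, and let $t_\delta$ be the first time at which $\vartheta=L+\delta$. We assume:

\begin{itemize}
\item[(H)] $F(t,0)\geq0$ for all $t\ge0$. For all small $\delta>0$, $t_\delta<\infty$ and $F(t,L+\delta)\geq0$ for $t\geq t_\delta$.
\end{itemize}

Consider classical solutions $(u_n,s_n)$ on intervals $[0,\tau_n]$ of
\begin{equation}\label{inner}
\begin{cases}
\partial_tu=\kappa\partial_x^2u,\quad u\geq0&x<s(t),\\
\partial_tu=\partial_x^2u+F(t,u)+e_n(t,x)&x>s(t),\\
u(t,s)=0,\quad L\dot s=\partial_xu(t,s^+)-K\partial_xu(t,s^-),\quad s(0)=0 .
\end{cases}
\end{equation}
Let $t_n(R,\tau)$ be the minimum of $\tau$ and the first time at which $s_n$ leaves $(-1,R)$.

\begin{lemma}\label{blow}
Under (H) there is no sequence of solutions of \eqref{inner} with $\tau_n\to\infty$ which satisfies the following conditions for all $R,R',\tau>0$.
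\begin{itemize}
\item[(1)] $u_n$ and $e_n$ are uniformly bounded for $t\le\tau$, and $u_n(0,\cdot)\to0$ locally uniformly.
\item[(2)] $e_n\to0$ uniformly on $\{t\le t_n(R,\tau),\ s_n(t)<x<R'\}$.
\end{itemize}
\end{lemma}

We first deduce the blow-up theorems from this lemma.

\begin{proof}[Proof of Theorem \ref{thm1}(iii)]
Otherwise there are $A_n\to\infty$ with $A_nt_n^*\to\infty$. Put
\[
u_n(t,x)=u\Big(\frac t{A_n},\frac{\eps x}{\sqrt{A_n}}\Big),\qquad s_n(t)=\frac{\sqrt{A_n}}\eps\,s\Big(\frac t{A_n}\Big).
\]
Let $S$ be the source term of $g$. Then \eqref{inner} holds with $F\equiv S(0)>0$ and
\[
e_n=S\Big(\frac{\eps(x-s_n)}{\sqrt{A_n}}\Big)-S(0)+\frac{\Kk T^4-T^4}{A_n}.
\]
Since $J\le CA_n$, the maximum principle gives $|u_n|\le C(1+t)$. So (H), (1) and (2) hold, contrary to Lemma \ref{blow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
Otherwise there are $\eps_n\to0$ with $t_n^*\to\infty$. Let $\Theta$ solve \eqref{rad} with datum $T_0$, and put
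\[
u_n(t,x)=u(t,\eps_nx),\qquad s_n=\frac s{\eps_n},\qquad F(t,u)=j_\Theta(t)-\big((T_M+u)^+\big)^4 .
\]
Then \eqref{inner} holds with $e_n=J(t,\eps_n(x-s_n))-j_\Theta(t)$. Condition (1) follows from \eqref{bounds}, and (2) follows from Lemma \ref{outer} and \eqref{J}.

It remains to check (H). We have $\vartheta(t)=\Theta(t,0)-T_M\to\theta>L$, so $t_\delta<\infty$ for small $\delta$. If $Q[T_0]\geq0$, then $\vartheta$ is non-decreasing. Thus $j_\Theta\geq(T_M+\vartheta)^4$, and (H) follows. If $S(0)>(T_M+L)^4$, then (H) follows from $j_\Theta\geq S(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(i)]
By Theorems \ref{thm1} and \ref{thm3}(ii), it suffices to find, for $T_R>T_M+L$, an admissible datum with $T_0\le T_M$ on $\R_+$ and $Q[T_0]\geq0$. Take
\[
T_0^4(y)=T_\infty^4+(T_M^4-T_\infty^4)e^{-\nu y}\quad(y\geq0),\qquad0<\nu T_M^4\le T_R^4-T_M^4 .
\]
Let $B$ be the convex function obtained by continuing $T_0^4$ to $y<0$ by its tangent line at $0$. Then
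\[
T_0^4\le k*B=\Kk T_0^4+\frac12\int_0^1\left(T_M^4+\mu|B'(0)|\right)e^{-y/\mu}d\mu\le\Kk T_0^4+T_R^4\rho .\qedhere
\]
\end{proof}

\begin{remark}
Admissible data with $Q[T_0]\geq0$, possibly superheated, exist for every source with $T_e>T_M$. Indeed, $B=\left(f^4-(T_e^4-T_M^4)(1+y)\right)^+$ has compact support and $B(0)=T_M^4$. By \eqref{lin} it satisfies $\Kk B+S>B$. So it suffices to approximate $B^{1/4}$ uniformly by smooth non-negative functions with the value $T_M$ at $0$ and support in a fixed compact set.
\end{remark}

\begin{proof}[Proof of Lemma \ref{blow}]
Suppose that such a sequence exists. We drop the index $n$, use \eqref{I} with $\eps=1$, and write $a=\partial_xu(t,s^+)$ and $q=-K\partial_xu(t,s^-)\geq0$. Integrals in $x$ are over the solid unless otherwise indicated. All estimates are made on $[0,t_n(R,\tau)]$ for fixed $R$, $\tau$ and $p\in(0,1]$. We denote by $\omega$ any function of $t$ whose $L^1$ norm on this interval tends to $0$ as $n\to\infty$. By (1) and (2), $\int|e|e^{-px}dx=\omega$.

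\emph{Step 1: the interface is almost monotone.} We have $F(t,u)\geq0$ for $u\le0$, so $(\partial_t-\partial_x^2)u^-\le|e|$ in the solid. Hence
\[
\frac d{dt}\int u^-e^{-x}dx+a^-e^{-s}\le\int u^-e^{-x}dx+\omega .
\]
In the liquid,
\[
\frac K\kappa\frac d{dt}\int_{-\infty}^sue^xdx+qe^s=K\int_{-\infty}^sue^xdx .
\]
Both integrals tend to $0$ at $t=0$. Since $-1\le s\le R$, Gronwall's lemma gives $a^-=\omega$ and $q=\omega$. Therefore $(\dot s)^-=\omega$ and $s\geq-o(1)$. In particular, for large $n$ the interface does not reach $-1$.

\emph{Step 2: the energy deficit.} Let $d=\vartheta-u$. Then $\partial_td=\partial_x^2d-bd-e$, where $0\le b\le N$ and $N$ depends only on $\tau$. At the interface $d=\vartheta\geq0$. Applying \eqref{I} to $d^-$, we get $\int d^-e^{-px}dx\to0$ uniformly in time.

Let $D_p=\int d\,e^{-px}dx$. Then $D_p(0)=o(1)$ and $D_p\geq-o(1)$. By \eqref{I} and the Stefan condition,
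\[
D_p'=e^{-ps}\left[(L-\vartheta)\dot s-p\vartheta-q\right]+p^2D_p-\int(bd+e)e^{-px}dx .
\]
With $G_p=e^{-ps}\left[(L-\vartheta)(\dot s)^+-p\vartheta\right]$ it follows that
\begin{equation}\label{D}
G_p-ND_p-\omega\le D_p'\le G_p+p^2D_p+\omega .
\end{equation}
By Step 1 we also have $\int_0^te^{-ps}(\dot s)^+=(1-e^{-ps(t)})/p+o(1)$.

\emph{Step 3: the interface moves early.} Let $t_0$ be the first time at which $\vartheta=L/2$. Choose $s_0\in(0,1)$ with $Ls_0<e^{-t_0-1}\int_0^{t_0}\vartheta$. We claim that, for large $n$, $s$ reaches $s_0$ in $[0,t_0]$. Otherwise, along a subsequence, \eqref{D} with $p=R=1$ gives
\[
-o(1)\le e^{-t_0}D_1(t_0)\le\int_0^{t_0}e^{-t}G_1dt+o(1)\le Ls_0-e^{-t_0-1}\int_0^{t_0}\vartheta+o(1),
\]
which is impossible.

\emph{Step 4: the interface stays bounded beyond the critical time.} Fix $\delta_0$ so that (H) holds for $\delta\le\delta_0$, and let $\tau_0=t_{\delta_0}$. Let $N$ be a common bound for $b$, $|d|$ and $\vartheta$ on $[0,\tau_0]$. Put $d_0=Ls_0e^{-N\tau_0}/16$. Choose successively $p\le1$, $\delta\le\delta_0$ and $R>1$ such that
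\[
pN\tau_0\le d_0,\qquad\delta\le pd_0,\qquad Ne^{-pR}\le pd_0 .
\]
We claim that $s<R$ on $[0,t_\delta]$ for large $n$. Suppose that $s$ first reaches $R$ at a time $t'\le t_\delta$. Then $D_p(t')\le Ne^{-pR}/p\le d_0$. By Step 3, $L-\vartheta\geq L/2$ until $s$ first reaches $s_0$. Afterwards $L-\vartheta\geq-\delta$. The lower bound in \eqref{D} therefore gives
\[
D_p(t')\geq\int_0^{t'}e^{-N(t'-t)}G_pdt-o(1)\geq e^{-N\tau_0}\frac L2\,\frac{1-e^{-ps_0}}p-\frac\delta p-pN\tau_0-o(1)\geq2d_0-o(1),
\]
where we used $1-e^{-ps_0}\geq ps_0/2$. This contradiction proves the claim.

\emph{Step 5: conclusion.} We keep $\delta$ and $R$ and choose a new $p\in(0,1]$. Let
\[
E(t)=\int\max\{L-u,-\delta\}\,e^{-px}dx .
\]
At time $t_\delta$ we have $\max\{L-u,-\delta\}=d^+-\delta$. The upper bound in \eqref{D} gives $D_p(t_\delta)\le e^{\tau_0}LR+o(1)$. Hence
\[
E(t_\delta)\le e^{\tau_0}LR-\frac\delta pe^{-pR}+o(1).
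\]
We fix $p$ so small that $E(t_\delta)\le-2$ for large $n$.

Let $R_1>\max\{R,p^{-1}\log(\delta/p)\}$ and $\tau=t_\delta+(R_1+1)/p$. From now on we work on $[t_\delta,t_n(R_1,\tau)]$. There (H) gives $F(t,u)\geq0$ wherever $u<L+\delta$. By \eqref{I} and the Stefan condition,
\[
E'\le-e^{-ps}(q+pL)+p^2E+\omega\le p^2E+\omega .
\]
Consequently, for large $n$,
\[
-\frac\delta pe^{-ps(t)}\le E(t)\le-e^{p^2(t-t_\delta)},\qquad\text{and so}\qquad s(t)<R_1-p(t-t_\delta).
\]
Thus $s$ does not reach $R_1$, and by Step 1 it does not reach $-1$. Hence $t_n(R_1,\tau)=\tau$. But then the last inequality gives $s(\tau)<-1$, a contradiction.
\end{proof}

\section{Traveling waves}\label{sec.tw}

In this section $T_e>T_M$ and $M=T_g$. In particular $M>T_M$.

\subsection{Profiles with a prescribed speed}

For $c>0$ and $0<m\le M$ let
\begin{equation}\label{barriers}
\lambda=\min\Big\{\frac12,\frac c{\eps^2+8M^3}\Big\},\qquad\underline U_m=m(1-e^{-\lambda y}),\qquad\overline U_m=\left(m^4+M^4e^{-\lambda y}\right)^{1/4}.
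\end{equation}

\begin{lemma}\label{prof}
The functions $\underline U_m$ and $\overline U_m$ are a subsolution and a supersolution of $\eps^2U''+\sigma U'+Q[U]=0$, for every $\sigma\geq c$ and every source between $0$ and $M^4\rho$. For each $c>0$, problem \eqref{TW} has a unique bounded solution $U_c\ge0$. It satisfies
\[
\underline U_{T_\infty}\le U_c\le\min\{\overline U_{T_\infty},M\},
\]
and $U_c'$, $U_c''$ decay exponentially. The function $\mathcal A(c)=\eps^2U_c'(0)$ is continuous, and $\mathcal A(c)\le\int_0^\infty S$.
\end{lemma}

\begin{proof}
The formula for $\overline U_m^4$ exceeds $M^4$ for $y<0$. So \eqref{exp} gives $Q[\overline U_m]\le\lambda^2M^4e^{-\lambda y}$. Since $\overline U_m^3\le2M^3$,
\[
\eps^2\overline U_m''+\sigma\overline U_m'+Q[\overline U_m]\le\lambda M^4e^{-\lambda y}\left(\frac{\eps^2\lambda-c}{4\overline U_m^3}+\lambda\right)\le0 .
\]
If $\underline U_m^4$ is extended by zero, then $\underline U_m^4+4m^4e^{-\lambda y}$ is convex on $\R$. Jensen's inequality and \eqref{exp} give $Q[\underline U_m]\geq-4m^4\lambda^2e^{-\lambda y}$. Hence
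\[
\eps^2\underline U_m''+\sigma\underline U_m'+Q[\underline U_m]\geq m\lambda e^{-\lambda y}\left(c-\eps^2\lambda-4m^3\lambda\right)\geq0 .
\]

Let $N=8M^3$ and $V_0=\underline U_{T_\infty}$. Define $V_{i+1}$ as the bounded solution of
\[
-\eps^2V_{i+1}''-cV_{i+1}'+NV_{i+1}=NV_i+Q[V_i],\qquad V_{i+1}(0)=T_M .
\]
The right-hand side is monotone in $V_i$ between the two barriers. So the sequence increases, stays below $\overline U_{T_\infty}$, and converges to a solution $U_c$ of \eqref{TW}. Lemma \ref{comp}(b) gives uniqueness and $U_c\le M$.

Both $U_c-T_\infty$ and $Q[U_c]$ are $O(e^{-\lambda y})$, and by the equation so are $U_c'$ and $U_c''$. The bounds are locally uniform in $c$, so compactness and uniqueness imply that $\mathcal A$ is continuous. Integrating the equation, we find $\mathcal A(c)=\int S-\int\rho U_c^4-c(T_M-T_\infty)$.
\end{proof}

\subsection{Selection of the speed}

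\begin{proof}[Proof of Theorem \ref{thm2}]
Melting waves correspond to the roots of $\mathcal A(c)=Lc$. Since $\mathcal A$ is continuous and bounded above, a root exists as soon as $\mathcal A(c)>Lc$ for some $c$.

\emph{Step 1: constant $g=T_R^4$ and arbitrary $\eps$.} We show that
\begin{equation}\label{A0}
\liminf_{c\to0}\mathcal A(c)>0 .
\end{equation}
Let $\nu=c/\eps^2<\frac14$ and $W=T_M(1-4\nu)^{1/4}e^{-\nu y}$. Then $\eps^2W''+cW'=0$ and, by convexity,
\[
W^4\le k*W^4=\Kk W^4+\frac{T_M^4}2\int_0^1\frac{1-4\nu}{1-4\nu\mu}e^{-y/\mu}d\mu\le\Kk W^4+S .
\]
So $U_c\geq W$ by Lemma \ref{comp}(b). Every sequence $c\to0$ has a subsequence along which $U_c$ converges in $C^1_{\rm loc}$ to a solution $U_0\geq T_M$ of $\eps^2U_0''+Q[U_0]=0$ with $U_0(0)=T_M$. At $y=0$ we have $\eps^2U_0''\le-(T_R^4-T_M^4)/2<0$. Hence $U_0'(0)>0$, which proves \eqref{A0}.

\emph{Step 2: general $g$ and small $\eps$.} As $(\eps,c)\to(0,0)$, the expression $\eps^2U_c''+cU_c'$ tends to $0$ in distributions. So every weak-$*$ limit $B$ of $U_c^4$ solves $B=\Kk B+S$. By Lemma \ref{milne} and \eqref{J},
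\begin{equation}\label{Jlim}
U_c^4\overset*\rightharpoonup f^4,\qquad J_c:=\Kk U_c^4+S\to f^4\quad\text{locally uniformly on }[0,\infty).
\end{equation}
Let $0<\theta'<\theta$. There are $\delta,r>0$ such that $J_c\geq(T_M+\theta')^4+2\theta'\delta$ on $[0,r]$ for small $\eps$ and $c$. Let $\nu>0$ solve $\eps^2\nu^2-c\nu=\delta$, and put
\[
W=T_M+\theta'(1-e^{-\nu y})-My/r .
\]
Then $W\le U_c$ at $y=0$ and at $y=r$, and $\eps^2W''+cW'>-2\theta'\delta$ for small $c$. Wherever $U_c<W$ we have $\eps^2U_c''+cU_c'=U_c^4-J_c\le-2\theta'\delta$. Thus $U_c-W$ has no negative minimum, and $U_c'(0)\geq\theta'\nu-M/r$. Since $\eps^2\nu\geq\max\{c,\eps\sqrt\delta\}$, we obtain
\[
\mathcal A(c)\geq(\theta'-o(1))\max\{c,\eps\sqrt\delta\}\qquad\text{as }(\eps,c)\to(0,0).
\]
In particular $\mathcal A(c)>Lc$ if $c/\eps$ is small, so a melting wave exists. If $\theta>L$, we take $\theta'>L$ and find $\mathcal A(c)>Lc$ for all small $\eps$ and $c$. This proves the last claim of the theorem.

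\emph{Step 3: the case $\theta<L$.} Let $\eps\to0$ and $c/\eps\to\gamma>0$. The functions $Y\mapsto U_c(\eps Y)$ are bounded in $C^2(\R_+)$. By \eqref{Jlim} their limit points are bounded non-negative solutions of
\[
V''+\gamma V'=V^4-T_e^4,\qquad V(0)=T_M .
\]
A solution which has $V\geq T_e$ and $V'>0$ at some point is unbounded. One which has $V<T_e$ and $V'\le0$ at some point becomes negative. So $V$ increases to $T_e$ along the stable manifold of the saddle $(T_e,0)$. It is therefore unique and depends continuously on $\gamma$, and we call it $V_\gamma$. Thus
\begin{equation}\label{layer}
U_c(\eps\,\cdot)\to V_\gamma\ \text{ in }C^1_{\rm loc}([0,\infty)),\qquad\mathcal A(c)/\eps\to V_\gamma'(0).
\end{equation}
The function $\tilde V=V_\gamma(\cdot/\gamma)$ solves $\tilde V''+\tilde V'=\gamma^{-2}(\tilde V^4-T_e^4)<0$. By the maximum principle and Hopf's lemma, $V_\gamma'(0)/\gamma$ is strictly decreasing in $\gamma$.

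Moreover, $Z=T_e-V_\gamma$ solves $Z''+\gamma Z'=bZ$ with $4T_M^3\le b\le4T_e^3$. Comparison with exponentials shows that $V_\gamma'(0)=\theta\nu$, where $\nu>\gamma$ and
\[
4T_M^3\le\nu^2-\gamma\nu\le4T_e^3 .
\]
So $V_\gamma'(0)/\gamma$ decreases from $\infty$ to $\theta<L$, and it equals $L$ at exactly one point $\gamma_*$. Putting $\nu=L\gamma_*/\theta$ gives \eqref{gamma}. By \eqref{layer}, for small $\eps$ the function $\gamma\mapsto\mathcal A(\gamma\eps)-L\gamma\eps$ changes sign in any given neighborhood of $\gamma_*$. This provides the waves $(U^\eps,c^\eps)$.
\end{proof}

\subsection{Total variation of the waves}

We do not know the monotonicity properties of the waves. The following bound will be enough.

\begin{lemma}\label{TV}
Every melting wave satisfies $\int_0^\infty U^3|U'|\le C\lambda^{-3/4}$, where $\lambda$ is given by \eqref{barriers} and $C$ depends only on $M$. If $g$ is constant, then $U\geq T_\infty$. If $\theta<L$, then $\inf U^\eps$ is bounded below by a positive constant as $\eps\to0$.
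\end{lemma}

\begin{proof}
Let $B=U^4-T_\infty^4$, extended by zero to $y<0$. Then $|B|\le Ce^{-\lambda y}$ and
\[
B-k*B=\eps^2U''+cU'+S-T_\infty^4\rho\qquad\text{for }y>0 .
\]
Since $U'(0)>0$ and $T_\infty\le T_M$, we have
\[
\int U''B=-U'(0)(T_M^4-T_\infty^4)-4\int U^3(U')^2\le0,\qquad\int U'B=-\int_{T_\infty}^{T_M}(z^4-T_\infty^4)dz\le0 .
\]
Hence $\int B(B-k*B)\le C$. The Fourier transform of $k$ is $\hat k(\xi)=\xi^{-1}\arctan\xi$, and $|\xi\hat k|^2\le C(1-\hat k)$. So $h=(k*B)'$ satisfies $\|h\|_{L^2}\le C$.

The function $\arctan$ is bounded in the strip $|\operatorname{Im}\xi|\le\frac14$. Therefore $\|e^{\lambda y/2}h\|_{L^2}\le C\|e^{\lambda y/2}B\|_{L^2}\le C\lambda^{-1/2}$. Two applications of the Cauchy--Schwarz inequality give
\[
\|e^{\lambda y/4}h\|_{L^2}\le C\lambda^{-1/4},\qquad\|h\|_{L^1(\R_+)}\le C\lambda^{-3/4}.
\]
As $J_c=k*B+T_\infty^4(1-\rho)+S$, it follows that $\|J_c'\|_{L^1}\le C\lambda^{-3/4}$.

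The derivative $w=U'$ solves $\eps^2w''+cw'-4U^3w=-J_c'$, and $w(0)>0$. Integrating Kato's inequality, we obtain
\[
4\int U^3|w|\le\|J_c'\|_{L^1}-\eps^2w'(0)-cw(0)=\|J_c'\|_{L^1}+Q[U](0)\le C\lambda^{-3/4}.
\]

If $g$ is constant, then $T_\infty$ is a subsolution and Lemma \ref{comp}(b) gives $U\geq T_\infty$. In general, if $m=\inf U<T_\infty$, the infimum is attained at some $y_0>0$. There
\[
m^4\geq J_c(y_0)\geq m^4(1-\rho(y_0))+k(y_0+1)\int_0^1(U^4-m^4).
\]
By \eqref{ker}, $\rho(y_0)\le Ck(y_0+1)$. Hence $(1+C)m^4\geq\int_0^1U^4$. For $U=U^\eps$ the last integral tends to $\int_0^1f^4>0$ by \eqref{Jlim}.
\end{proof}

\section{Long time asymptotics}\label{sec.conv}

In the frame of the interface, an error in the speed perturbs the temperature by the source $(\dot s-c)U'$. By the Stefan condition, the same error removes the amount $L|\dot s-c|$ from the $L^1$ norm of the perturbation, up to the flux $q$. We look for a weight in which the second effect dominates.

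\begin{prop}\label{contr}
Let $(U,c)$ be a melting wave. Let $T$ be a global solution with $T_0\le T_g$ on $\R_+$, $T_0-T_\infty\in L^1(\R_+)$, $\dot s$ bounded and $\liminf s(t)/t>0$, and let $T_e>T_M$. Assume that there are $\psi\in C_b^2(\R_+)$ with $\inf\psi>0$, and $\beta,t_0>0$, such that
\begin{equation}\label{psi}
\int_0^\infty\psi|U'|<L\psi(0),\qquad\eps^2\psi''-\dot s(t)\psi'+b(\Kk\psi-\psi)\le-\beta\rho
\end{equation}
for all $t\geq t_0$ and all numbers $b\geq\inf U^3$. Then the solution converges to $(U,c)$.
\end{prop}

\begin{proof}
Let $v=T-U$ for $y>0$ and write $T^4-U^4=bv$, so that $U^3\le b\le4M^3$. Then $v(t,0)=0$ and
\[
\partial_tv=\eps^2\partial_y^2v+\dot s\,\partial_yv+\Kk(bv)-bv+(\dot s-c)U',\qquad L(\dot s-c)=\eps^2\partial_yv(t,0)+q .
\]
For an exponentially decaying weight $\varphi\geq0$, Kato's inequality and the symmetry of $\Kk$ give
\[
\frac d{dt}\int\varphi|v|\le-\varphi(0)\eps^2|\partial_yv(t,0)|+|\dot s-c|\int\varphi|U'|+\int|v|\left(\eps^2\varphi''-\dot s\varphi'+b(\Kk\varphi-\varphi)\right).
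\]
Taking $\varphi=e^{-py}$, using \eqref{exp} and letting $p\to0$, we see that $\|v(t)\|_{L^1}$ is bounded on bounded time intervals. We may therefore take $\varphi=\psi e^{-py}$ and let $p\to0$. With $\beta'=L\psi(0)-\int\psi|U'|>0$ we obtain
\[
\frac d{dt}\int\psi|v|+\beta'|\dot s-c|+\beta\int\rho|v|\le\psi(0)q\qquad\text{for }t\geq t_0 .
\]
By Lemma \ref{liquid} the right-hand side is integrable. Hence $|\dot s-c|$ and $\int\rho|v|$ are integrable in time. In particular $s(t)-ct$ has a limit. By (R), $\dot s$ and $v$ are uniformly continuous. So $\dot s\to c$, and $v\to0$ locally uniformly in $y$.

It remains to control large $y$. Choose $t_1$ such that $\dot s\geq c/2$ for $t\geq t_1$, and let $\delta>0$ be small. Since $v(t_1)$ is integrable and Lipschitz, there is $y_0$ such that $|T(t_1,y)-T_\infty|\le\delta$ for $y\geq y_0$. The function $T(t,y_0+\cdot)$ solves the equation of the solid with a time-dependent source between $0$ and $M^4\rho$. Lemma \ref{comp}(a) holds for such sources with the same proof. Using the barriers \eqref{barriers} for the speed $c/2$, we get
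\[
\underline U_{T_\infty-\delta}(y)\le T(t,y_0+y)\le\overline U_{T_\infty+\delta}(y)\qquad\text{for }t\geq t_1,\ y\geq0 .
\]
Thus $T(t,y)\to T_\infty$ as $y\to\infty$, uniformly in $t\geq t_1$. Hence $v\to0$ uniformly on $\R_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
By Proposition \ref{sub} the solution is global, $|\dot s|\le\Lambda\eps$ and $\liminf s(t)/t>0$. It remains to construct $\psi$ for $U=U^\eps$. Since $c^\eps/\eps\to\gamma_*>0$, Lemma \ref{TV} gives constants $b_0,C>0$, independent of small $\eps$, such that
\[
U^3\geq b_0,\qquad\int_0^\infty|U'|\le C\eps^{-3/4}.
\]
Fix $\ell$ with $\ell^{-2}+\Lambda\ell^{-1}\le b_0$ and put
\[
\psi=\eps^{5/6}+\chi,\qquad\chi(y)=e^{-y/(\ell\eps)} .
\]
By \eqref{layer}, the bound $\eps|U'|\le C$ and dominated convergence,
\[
\int\psi|U'|\le C\eps^{1/12}+\int_0^\infty e^{-Y/\ell}V_{\gamma_*}'(Y)dY+o(1)\le\theta+o(1).
\]
As $\theta<L\le L\psi(0)$, the first condition in \eqref{psi} holds for small $\eps$.

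For the second condition, \eqref{ker} gives, if $\ell\eps\le\frac14$,
\[
\Kk\chi(y)\le C\rho(y)\int_0^\infty\left(1+|y-z|^{-1/8}\right)e^{-z/(2\ell\eps)}dz\le C(\ell\eps)^{7/8}\rho(y).
\]
Since $\frac78>\frac56$, we have $\Kk\psi-\psi\le-\frac12\eps^{5/6}\rho-\chi$ for small $\eps$. Also $\eps^2\psi''-\dot s\psi'\le b_0\chi$, because $\dot s\le\Lambda\eps$. So \eqref{psi} holds with $\beta=b_0\eps^{5/6}/2$, and Proposition \ref{contr} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(iii)]
By part (ii) and its proof, every solution under consideration has bounded $\dot s$ and $\liminf s(t)/t>0$. It also satisfies $\dot s\le\Lambda\eps$ for large $t$, with $\Lambda$ independent of $T_0$ and $\eps$. The weight in the previous proof therefore satisfies \eqref{psi} for all $\eps\le\eps_0$, with $\eps_0$ independent of $T_0$.

Now fix $\eps$ and let $L$ be large. The function $\mathcal A$ does not depend on $L$. By \eqref{A0}, every root of $\mathcal A(c)=Lc$ satisfies $c\geq1/(CL)$. Lemma \ref{TV} then gives $U\geq T_\infty$ and $\int|U'|\le CL^{3/4}<L$. Hence \eqref{psi} holds with $\psi=1$ and $\beta=T_\infty^3$.

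In both cases all solutions under consideration converge to one fixed wave $(U,c)$. Any other melting wave is bounded by $T_R$ by Lemma \ref{prof}, so it is itself one of these solutions. It therefore coincides with $(U,c)$.
\end{proof}

\end{document}
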